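\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Gap-dependent strategies in the Minority Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the fluctuations $\sigma$ in the crowded Minority Game can be
brought below the coin-toss value by an unbounded factor, purely by changing
how agents choose between their two strategies. All $N$ agents follow the same
rule, start from zero scores and use the real history of length $m$. The
probability of playing the worse strategy is an oscillating function of the
score gap. We obtain $\sigma^2/N\to0$ whenever $1\ll2^m\ll N$, and
$\sigma=O(N^{3/8}(\ln N)^{1/4})$ for a suitable $m$. With randomly drawn
histories the same bounds hold, whereas every rule which never favors the worse
strategy leaves $\sigma^2$ at least of order $N$.
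\end{abstract}

\maketitle

In the Minority Game (MG) \cite{challet}, $N$ agents with memory $m$ try to
pick the less popular of two options. When $2^m\ll N$ they form crowds, and the
standard deviation $\sigma$ of the attendance is far above the coin-toss value
$\sqrt N/2$ \cite{savit}. Cavagna {\em et al} \cite{cavagna} found that a
thermal choice between strategies can take $\sigma$ below this value. Hart
{\em et al} \cite{hart} explained the effect by letting each agent use the worse
of two strategies with a fixed probability $\theta$. Their crowd-anticrowd
calculation gives $\sigma_\theta=|1-2\theta|\,\sigma_{\theta=0}$, but omits the
noise from the agents' own coins. This noise keeps $\sigma$ of order $\sqrt N$
\cite{hart2}. Later theories \cite{marsili,coolen} also give only a constant
factor. For slow thermal learning, for example, Marsili and Challet
\cite{marsili} obtain $\sigma^2=(1-Q)N/8$ in our normalization. Here $Q$ is the
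mean square preference of an agent for one strategy, which is small in the
crowded regime when the initial scores are equal. Other known ways of lowering
$\sigma$ alter some further part of the game. They use unequal initial scores
\cite{bias,marsili}, a correction for market impact \cite{impact}, a second type
of agent \cite{zhong}, or no strategy tables at all \cite{reents}.

In this note we show that the choice rule alone can make $\sigma^2/N$ vanish. We
let $\theta$ depend on the gap between an agent's two scores, which includes the
constant and thermal rules as special cases. The difficulty is that randomizing
agents create noise, while decisive agents create crowds. We use a rule which is
almost always decisive, but which prefers the worse and the better strategy in
alternate bands of the gap. The dynamics then moves away from states in which
many agents are undecided. To our knowledge, this is the first rule of this
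class for which $\sigma^2=o(N)$ has been obtained.

Let $N$ be odd, $P=2^m$ and $\alpha=P/N$, and call the options $\pm1$. Agent $i$
draws two strategies $a_i,a_i'\in\{\pm1\}^P$ uniformly and independently. Each
prescribes an option for every history $\mu$ of the last $m$ outcomes. If $A$ is
the sum of the choices, the outcome is $-\sgn A$, and each strategy which
predicted it gains a point. All scores start at zero. A {\em rule} is a function
$\theta(\Delta)$ with $\theta(0)=1/2$: at every step, an agent whose scores
differ by $\Delta$ independently uses the worse strategy with probability
$\theta(\Delta)$. We measure the mean square deviation of the attendance from
$N/2$,
\begin{equation}
\sigma_T^2=\frac1{4T}\sum_{t=0}^{T-1}\E\,A(t)^2 ,
\end{equation}
where $\E$ averages over the play for a fixed allocation of strategies. We also
consider the variant in which $\mu$ is drawn uniformly at random at every step
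\cite{fake}.

Our rules depend on a small number $\delta\le1/10$ and a band width $L$. Let
$\Lambda(x)=\max\{0,1-d(x)/\delta\}$, where $d(x)$ is the distance from $x$ to
the nearest even integer, and put
\begin{equation}
v_0(x)=\int_0^x\Big[\delta-\frac2\delta(1-2\delta)\Lambda(z)
+\frac2\delta(1-3\delta)\Lambda(z-1)\Big]dz .
\label{v0}
\end{equation}
This function is odd, has period 2, and equals $-(1-2\delta)+\delta x$ on
$[\delta,1-\delta]$. It is a rounded square wave whose jump at even integers is
slightly larger than its jump at odd integers. We say that $x$ is on an
{\em edge} if it is within $\delta$ of an integer. Then $|v_0|\le1-2\delta$
everywhere, and $|v_0|\ge1-3\delta$ off the edges. Let $V_0$ be the
antiderivative of $v_0$ with zero mean, so that $|V_0|\le1$. We take
\begin{equation}
\theta(\Delta)=\tfrac12\big[1-v(\Delta/L)\big],\qquad v=V',
\label{rule}
\end{equation}
with one of the two choices
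\begin{align}
V(x)&=V_0(x)+\delta\ln\cosh x, \label{VA}\\
V(x)&=W(x)+\delta^{-1}\ln\cosh(\delta^2x),\qquad
W=\gamma V_0,\quad \gamma(x)=e^{-\delta^6x^2}. \label{VB}
\end{align}
Roughly, the agent uses the worse strategy for $0<\Delta<L$, the better one for
$L<\Delta<2L$, and so on. In both cases $v$ is odd, $1-v^2\ge\delta$,
$|v'|=O(1/\delta)$, and $v'$ has Lipschitz constant $O(1/\delta^2)$.

We shall prove that there are positive absolute constants $K,\alpha_0,c,C$ such
that each of the following holds for all but a fraction $C/N$ of the allocations
of strategies.

(A) Suppose that $\delta=K\max\{(\alpha\ln N)^{1/3},\,m2^{-m}\}$ is at most
$1/10$. Use Eq.~(\ref{VA}) with $L=\lceil(\delta N)^{3/2}\rceil$. For real
histories with any initial $\mu$, and for random histories,
\begin{equation}
\sigma_T^2\le CK\big[(\alpha\ln N)^{1/3}+m2^{-m}\big]N
\qquad\text{for all }T\ge N^3 .
\label{resA}
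\end{equation}

(B) Suppose that $(\ln N)^{-2}\le\alpha\le\alpha_0$. Use Eq.~(\ref{VB}) with
$\delta=\alpha^{1/8}$ and $L=N^2$. For the same histories,
\begin{equation}
\sigma_T^2\le C\alpha^{1/8}N\qquad\text{for all }T\ge N^5 .
\label{resB}
\end{equation}

(C) Suppose that $m\ge6$, $\alpha\le\alpha_0$, and the histories are random.
Every rule with $\theta(\Delta)\le1/2$ for all $\Delta$ has $\sigma_T^2\ge cN$
for all $T$.

Below, $c$ and $C$ may change from line to line but never depend on $K$ or
$\alpha_0$. We take $\alpha_0$ small and then $K$ large. In all three cases this
ensures that $\alpha\le\alpha_0$ and that $N$ is large.

Put $\xi_i=(a_i-a_i')/2$ and $\Omega=\sum_i(a_i+a_i')/2$. Let $D_\mu$ be the sum
of the past outcomes which followed history $\mu$. The score difference of agent
$i$ is then $\xi_i\cdot D$, and one step changes $D_\mu$ by $-\sgn A$ for the
current $\mu$. Given $(D,\mu)$, we have $A=\Omega_\mu+\sum_i\xi_i^\mu s_i$, where
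the $s_i=\pm1$ are independent with means
$v_i=\sgn(\xi_i\cdot D)[1-2\theta(|\xi_i\cdot D|)]$. The conditional mean square
of $A$ is therefore $F_\mu^2+S_\mu^2$, where
\begin{equation}
F_\mu=\Omega_\mu+\sum_i\xi_i^\mu v_i,\qquad
S_\mu^2=\sum_i(\xi_i^\mu)^2(1-v_i^2).
\label{FS}
\end{equation}
The first term is the crowd-anticrowd imbalance and the second is the coin
noise. For the rule (\ref{rule}), $v_i=v(x_i)$ with $x_i=\xi_i\cdot y$ and
$y=D/L$. We write $|\cdot|$ for the Euclidean norm, a bar for the uniform average
over $\mu$, and $\langle\cdot\rangle$ for the average over the strategies of one
agent at fixed $y$.

We need four properties of the allocation. Let $\Xi$ be the matrix with rows
$\xi_i$. With probability at least $1-C/N$:
(i) $\|\Xi\|\le C\sqrt N$;
(ii) $|\Omega|\le2\sqrt{N(P+\ln N)}$;
(iii) for each $\mu$, at least $N/4$ agents have $\xi_i^\mu\ne0$;
(iv) for each unit vector $n$, at least $N/48$ agents have
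$|\xi_i\cdot n|\ge1/4$.
Property (i) is the standard norm bound for an $N\times P$ matrix with
independent, centered, bounded entries and $P\le N$ \cite{vershynin}. Property
(ii) follows from Markov's inequality, since the $\Omega_\mu$ are independent and
$\exp(\Omega_\mu^2/4N)$ has mean at most $\sqrt2$. Property (iii) is Hoeffding's
inequality.

For (iv), note that $\langle(\xi\cdot n)^2\rangle=1/2$ and
$\langle(\xi\cdot n)^4\rangle\le3/4$. By the Paley-Zygmund inequality,
$|\xi\cdot n|\ge1/2$ with probability at least $1/12$. Take a net of the unit
sphere with a small constant mesh and $e^{CP}$ points. By Hoeffding's inequality,
at each net point at least $N/24$ agents satisfy this bound, except with total
probability $e^{CP-cN}$. By (i), moving from the nearest net point to $n$ changes
$\xi_i\cdot n$ by more than $1/4$ for at most $N/48$ agents. This gives (iv).

Statement (C) follows quickly. For $P\ge64$, Hoeffding's inequality shows that
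all but $N/200$ agents have $|\xi_i|^2\ge P/4$, except with probability
$e^{-cN}$. Let $D\neq0$ and $n=D/|D|$. Since $\theta\le1/2$,
\[
n\cdot F=n\cdot\Omega+\sum_i|\xi_i\cdot n|\,|v_i| .
\]
If half of the agents in (iv) have $|v_i|\ge1/2$, then $|F|\ge cN$ by (ii), and
so $\overline{F^2}\ge cN^2/P\ge cN$. Otherwise at least $N/96$ agents have
$|v_i|<1/2$, and so $\overline{S^2}\ge cN$. The latter also holds at $D=0$.
Averaging over the random history proves (C).

We now set up the dynamics for (A) and (B). The imbalance $F$ is the gradient of
\begin{equation}
f(D)=L\sum_iV(\xi_i\cdot D/L)+\Omega\cdot D ,
\end{equation}
which is the analog of the $\ln\cosh$ energy in Ref.~\cite{marsili}. Both choices
of $V$ satisfy $V(0)\le1$ and $V(x)\ge\delta|x|-2/\delta$. By (ii) and (iv),
$\delta\sum_i|\xi_i\cdot D|\ge\delta N|D|/192\ge|\Omega||D|$. Hence
\begin{equation}
f(0)-f(D)\le CLN/\delta\qquad\text{for all }D.
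\label{range}
\end{equation}
Let $\E_*$ denote the expectation over one step from $(D,\mu)$, let $\nabla$
denote the increment over that step, and put $b=\E_*\sgn A$. Taylor's formula
gives
\begin{equation}
\E_*\nabla f\le-bF_\mu+\frac N{2L}H_\mu+\frac{CN}{\delta^2L^2},\qquad
H_\mu=\frac1N\sum_i(\xi_i^\mu)^2v'(x_i).
\label{taylor}
\end{equation}

To estimate $bF_\mu$, drop the index $\mu$ for the moment and put
$R=\sqrt{\delta N}$. By (iii), $S\ge R/2$, which is large. The third cumulant of
$A$ is $\tau=-2\sum_i\xi_i^\mu v_i(1-v_i^2)$. Since $A$ is odd,
\[
\sgn A=\frac2\pi\int_0^{\pi/2}\frac{\sin Au}{\sin u}\,du .
\]
The function $\chi(u)=\E_*e^{iu(A-F)}$ has one factor for each agent with
$\xi_i^\mu\neq0$. That factor has squared modulus $1-(1-v_i^2)\sin^2u$, and the
second derivative of its logarithm is $-(1-v_i^2)/(\cos u\pm iv_i\sin u)^2$. Thus
$|\chi|\le e^{-cS^2u^2}$ on $[0,\pi/2]$, and
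$\ln\chi=-S^2u^2/2-i\tau u^3/6+O(S^2u^4)$ on $[0,1]$. It follows that on
$[0,\pi/2]$
\[
|\chi(u)-e^{-S^2u^2/2}|\le C(|\tau|u^3+S^2u^4)e^{-cS^2u^2}.
\]
In the integral for $b$, replace $\chi$ by the Gaussian and $\sin u$ by $u$, and
extend the range to infinity. We obtain
\begin{equation}
|b-\beta|\le\frac{C\eta}S,\qquad
\beta=\operatorname{erf}\frac F{\sqrt2S},\qquad
\eta=\frac{|\tau|}{S^2}+\frac1S\le3 .
\end{equation}
Now $\beta F\ge S\beta^2$ and $\beta F\ge c\min\{F^2/S,|F|\}\ge cF^2/N$. Treating
$|F|\le S$ and $|F|>S$ separately shows that
$C\eta|F|/S\le\beta F/2+C'\eta^2/S$. Therefore
\begin{equation}
bF_\mu\ge c\big(Rb^2+F_\mu^2/N\big)-C\eta^2/R .
\label{bF}
\end{equation}

Real histories move on the de Bruijn graph \cite{memory} and are correlated with
$D$. To replace $H_\mu$ by $\overline H$ we add a correction to $f$, following
the Poisson-equation method of stochastic approximation \cite{bmp}. For a
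function $h_\mu$, let $(Mh)_\mu$ be its average over the two successors of $\mu$.
Then $M^mh=\overline h$, so $\Gamma=\sum_{j=0}^{m-1}M^jh$ satisfies
$M\Gamma-\Gamma=\overline h-h$. In the game, the two successors have
probabilities $(1\pm b)/2$. Suppose that $h$ also depends on $D$ and that each
$h_\mu$ changes by at most $\ell$ in one step. Writing
$\|h\|=\max_\mu|h_\mu(D)|$, we get
\[
\E_*\nabla\Gamma\le\overline h-h_\mu+m|b|\,\|h\|+m\ell .
\]
We add this to Eq.~(\ref{taylor}), use Eq.~(\ref{bF}), and absorb
$m|b|\,\|h\|$ by the inequality of arithmetic and geometric means:
\begin{align}
\E_*\nabla(f+\Gamma)\le{}&-c\Big(Rb^2+\frac{F_\mu^2}N\Big)+\overline h
+\Big(\frac N{2L}H_\mu+\frac{C\eta^2}R-h_\mu\Big)\nonumber\\
&+\frac{Cm^2\|h\|^2}R+m\ell+\frac{CN}{\delta^2L^2}.
\label{drift}
\end{align}
For random histories, take $M$ to be the uniform average. Every step involving
$M$, here and below, then remains valid.

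The central step for (A) is to show that $\overline H$ is negative whenever many
agents are on edges. We have $x=\xi\cdot y=U(a)-U(a')$ with $U(a)=a\cdot y/2$,
where $a$ and $a'$ are independent. For $z$ modulo 2, let $B_z$ be the set of
strategies with $U(a)\in[z,z+\delta)$ modulo 2. Put
$p_z=\langle1_{B_z}\rangle$ and $p_z^\mu=\langle a^\mu1_{B_z}\rangle$. For any
shift $r$,
\begin{equation}
\Lambda(x-r)=\frac1\delta\int_0^21_{B_{z+r}}(a)\,1_{B_z}(a')\,dz .
\label{window}
\end{equation}
Since $\int_0^2p_z\,dz=\delta$, the Cauchy-Schwarz inequality gives
\begin{equation}
\langle\Lambda(x-r)\rangle\le\lambda,\qquad
\lambda:=\langle\Lambda(x)\rangle=\frac1\delta\int_0^2p_z^2\,dz\ge\frac\delta2 .
\label{pd}
\end{equation}
Agents on even and on odd edges respond in opposite ways to a change of scores,
like an anticrowd and a crowd. Equation (\ref{pd}) says that on average the first
group is never outweighed by the second, whatever the scores are. The six shifts
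$r=0,\pm\delta,1,1\pm\delta$ of $\Lambda$ sum to one on the edges, so the
probability of being on an edge is at most $6\lambda$.

In $\overline H$ each agent carries the weight
$|\xi|^2/P=\frac12-\frac1{2P}\sum_\mu a^\mu a'^\mu$. We control its fluctuating
part by Chang's level-one inequality \cite{chang},
\[
\sum_\mu(p_z^\mu)^2\le2p_z^2\ln(1/p_z).
\]
(If $w$ is the mean of $a$ on $B_z$, Jensen's inequality gives
$e^{|w|^2}\le\langle e^{w\cdot a}\rangle/p_z\le e^{|w|^2/2}/p_z$, which is this
bound.) We use Eq.~(\ref{window}), then Cauchy-Schwarz, and then the concavity of
$p\ln(1/p)$ under the probability measure $p_z\,dz/\delta$:
\begin{equation}
\Big|\Big\langle\Big(\frac{|\xi|^2}P-\frac12\Big)\Lambda(x-r)\Big\rangle\Big|
\le\frac1{P\delta}\int_0^2p_z^2\ln\frac1{p_z}\,dz
\le\frac\lambda P\ln\frac1\lambda\le\frac{\lambda\delta}K .
\end{equation}
The last step uses $\ln(1/\lambda)\le\ln(2/\delta)\le m$ and $\delta\ge Km/P$.
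Equations (\ref{v0}) and (\ref{pd}) now yield
\begin{equation}
\Big\langle\frac{|\xi|^2}P\,v_0'(x)\Big\rangle
\le-\lambda+\frac{4\lambda}K+\frac\delta2 .
\label{mean}
\end{equation}

We transfer this to the actual agents by Bernstein's inequality
\cite{vershynin}. If $|X|\le X_0$, the mean of $N$ independent copies of $X$
differs from $\langle X\rangle$ by at most
\begin{equation}
C\big(\sqrt{\langle X^2\rangle\epsilon}+X_0\epsilon\big),
\label{bern}
\end{equation}
except with probability $2e^{-N\epsilon}$. Apply this to the indicator of the
edges, and to $X=|\xi|^2v_0'(x)/P$, for which $X_0\le C/\delta$ and
$\langle X^2\rangle\le C\lambda/\delta^2$. Both depend only on $D$ modulo $2L$,
which takes $(2L)^P\le N^{2P}$ values. We can therefore treat all $D$ at once by
choosing $\epsilon=3\alpha\ln N\le3\delta^3/K^3$. The deviation for $X$ is then at
most $C\lambda/K^{3/2}$, and the fraction of agents on edges is at most
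$C\lambda$. Off the edges $1-v^2\le8\delta\le16\lambda$, and everywhere
$|v'-v_0'|\le\delta$. Hence, for all $D$ and $\mu$,
\begin{equation}
\overline H\le-\frac\lambda2+2\delta,\qquad
|H_\mu|\le\frac{C\lambda}\delta,\qquad S_\mu^2\le C\lambda N .
\label{static}
\end{equation}

Now take $h=NH/2L$ in Eq.~(\ref{drift}), so that $\ell=CN/(\delta L)^2$. The
choice of $\delta$ gives $\delta^3N\ge K^3P\ln N$ and
$\delta^4N\ge K^4m\ln N\ge K^4m^2/2$. Also $N/L$ is within a factor 2 of
$1/(\delta R)$, and $\lambda\le1$. The error terms therefore satisfy
\[
\frac{\eta^2}R\le C\delta\frac NL,\qquad
\frac{m^2\|h\|^2}R\le\frac{Cm^2\lambda^2}{\delta^4N}\,\frac NL
\le\frac{C\lambda}{K^4}\,\frac NL,\qquad
\frac{mN}{\delta^2L^2}\le\delta\frac NL .
\]
For large $K$ we are left with
\begin{equation}
\E_*\nabla(f+\Gamma)\le-c\frac{F_\mu^2}N-\frac NL\Big(\frac\lambda8-C\delta\Big).
\end{equation}
Take expectations and sum over $T\ge N^3$ steps. By Eq.~(\ref{range}) and
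$|\Gamma|\le LN$, the left side averages to at least
$-CLN/(\delta T)\ge-C\delta N/L$. Thus $\lambda$ has time average at most
$C\delta$, and $F_\mu^2$ has time average at most $CN/R\le C\delta N$. Together
with the last bound in Eq.~(\ref{static}), this gives $\sigma_T^2\le C\delta N$
and proves (A).

The factor $\ln N$ in (A) came from counting all $D$ modulo $2L$. In (B) the
envelope $\gamma$ lets us count only the ball
${\cal B}=\{|y|\le\delta^{-5}\}$. In return, we must show that the game rarely
visits states in which the envelope itself creates noise. By Eq.~(\ref{window}),
$\Lambda$ is an autocorrelation, so its Fourier coefficients $\Lambda_j$ are
nonnegative. Those of $V_0$ are then nonnegative too, since for $j\ne0$ they
equal
\[
\frac{2\,[(1-2\delta)-(-1)^j(1-3\delta)]\,\Lambda_j}{\delta\pi^2j^2}.
\]
The Fourier transform of $\gamma$ is positive. Hence
$W(x)=\int e^{i\omega x}\nu(d\omega)$ for a positive measure $\nu$ of mass
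$W(0)\le1$. Put $\phi(\omega)=\langle e^{i\omega U}\rangle$, so that
$\langle e^{i\omega x}\rangle=|\phi(\omega)|^2$. Using
$\langle U^2\rangle=|y|^2/4$ and Cauchy-Schwarz, we find
\begin{equation}
G:=-\langle W''(x)\rangle=\int\omega^2|\phi|^2d\nu\ge0,\qquad
|\langle xW'(x)\rangle|\le|y|\int|\omega\phi|\,d\nu\le|y|\sqrt G .
\label{G}
\end{equation}
The same positivity gives
$\langle\gamma(x)\Lambda(x-r)\rangle\le\lambda_*
:=\langle\gamma(x)\Lambda(x)\rangle$ for every $r$. Since
$W''=\gamma v_0'+O(\delta^3)$, we get $G\ge2\lambda_*-2\delta$, and so
$\lambda_*\le G+\delta$.

Let $k(x)$ be $\gamma(x)$ times the sum of the six shifts of $\Lambda$ used
above. Then $0\le k\le1$, $\langle k\rangle\le6\lambda_*$ and
$|W''|\le2k/\delta+C\delta$. We apply Eq.~(\ref{bern}) with $\epsilon=\delta^7$
to the functions $W''$, $k$ and $xW'$. Up to constants, their maxima are bounded
by $\delta^{-1}$, $1$ and $\delta^{-3}$, and their mean squares by
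$\lambda_*\delta^{-2}+\delta^2$, $\lambda_*$ and $|y|^2$. Their Lipschitz
constants are $O(\delta^{-2})$, $O(\delta^{-1})$ and $O(\delta^{-4})$. A net of
$\cal B$ with mesh $\delta^6$ has at most
$\exp[CN\delta^8\ln(1/\delta)]\le e^{N\epsilon/2}$ points, so the bounds hold at
all net points except with probability $C/N$. By (i), passing from a net point to
$y$ changes each sample mean, and each expectation, by at most $C\delta^6$ times
the Lipschitz constant. Using
$\sqrt{\lambda_*}\,\delta^{5/2}\le\delta^2\lambda_*+\delta^3$, we conclude that
throughout $\cal B$
\begin{gather}
\frac1N\sum_iW''(x_i)\le-\frac G2+C\delta^3,\qquad
\frac1N\sum_ik(x_i)\le C(G+\delta),\label{net1}\\
\Big|\frac1N\sum_ix_iW'(x_i)\Big|\le|y|(\sqrt G+C\delta^3)+C\delta^2 .
\label{net2}
\end{gather}
Here $P\ge N/(\ln N)^2$, so by Hoeffding's inequality we may also assume that
every weight $|\xi_i|^2/P$ is within $N^{-1/3}$ of $1/2$. Since
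$|v'-W''|\le\delta^3$, it follows that
\begin{equation}
\overline H\le-G/4+C\delta^3\qquad\text{in }{\cal B}.
\label{HB}
\end{equation}

Suppose first that $|y|\le4\delta^{-2}$. We have
$1-v^2\le C(\delta+k+1-\gamma)$, and (i) gives
$\sum_i[1-\gamma(x_i)]\le C\delta^2N$. By Eq.~(\ref{net1}),
$S_\mu^2\le CN(\delta+G)$. Suppose instead that $|y|>4\delta^{-2}$, and write
\[
y\cdot F=y\cdot\Omega+\sum_ix_iW'(x_i)+\delta\sum_ix_i\tanh(\delta^2x_i).
\]
The last term is at least $c\delta N|y|$ by (iv), and the first is at least
$-3\delta^4N|y|$ by (ii). The middle term is bounded by Eq.~(\ref{net2}) inside
$\cal B$. Outside $\cal B$ its modulus is at most
$C\delta^{-3}N\le C\delta^2N|y|$. So there is an absolute constant $c_1>0$ such
that $|F|\ge c_1\delta N$ whenever $y\notin\cal B$, and also whenever
$|y|>4\delta^{-2}$ and $G\le c_1^2\delta^2$. Let $I$ be the indicator of
$|F|\ge c_1\delta N$. Since $S_\mu^2\le N$ always, in every state
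\begin{equation}
S_\mu^2\le CN\big(\delta+\delta^{-2}G\,1_{\cal B}+I\big).
\label{SB}
\end{equation}

It remains to bound the time averages of the last two terms. We write
$\tilde O$ for bounds which omit a fixed power of $\ln N$. Such a power bounds
each of $m$, $1/\delta$ and $N/P$. With $L=N^2$, each $F_\mu$ and $\tau_\mu$
changes by $\tilde O(1/N)$ in one step. By (i), $\sum_\mu\tau_\mu^2\le CN^2$. In
Eq.~(\ref{drift}) we now take
\[
h_\mu=\frac{H_\mu}{2N}+C_1\frac{\tau_\mu^2}{R^5},
\]
with $C_1$ so large that the bracket containing $\eta$ is at most $C/R^3$. Then
$\|h\|=\tilde O(N^{-1/2})$, $\ell=\tilde O(N^{-5/2})$ and
$\overline h=\overline H/2N+\tilde O(N^{-3/2})$. Hence
\begin{equation}
\E_*\nabla(f+\Gamma)\le-c\Big(Rb^2+\frac{F_\mu^2}N\Big)
+\frac{\overline H}{2N}+\tilde O(N^{-3/2}).
\label{driftB}
\end{equation}

This contains only the imbalance at the current history, whereas $I$ involves all
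histories. We therefore add a second correction. Let
$g_\mu=N^{-7/4}F_\mu^2\le N^{1/4}$, $\rho=1-1/(2m)$ and
$\Gamma^*=\sum_{j=0}^{m-1}\rho^jM^jg$. Then
\[
M\Gamma^*-\Gamma^*=\frac{M\Gamma^*}{2m}-g+\rho^m\overline g,\qquad
\rho^m\ge\tfrac12 .
\]
Because $\Gamma^*\ge0$, its mean at the next history, with $D$ held fixed, is at
least $(1-|b|)M\Gamma^*$. We also have $|b|\le1/(2m)+mb^2/2$ and
$M\Gamma^*\le mN^{1/4}$, while the change in $D$ alters $\Gamma^*$ by
$\tilde O(N^{-7/4})$. Therefore
\begin{equation}
\E_*\nabla\Gamma^*\ge\tfrac12\overline g-g_\mu-m^2N^{1/4}b^2
-\tilde O(N^{-7/4}).
\end{equation}
Subtract this from Eq.~(\ref{driftB}). The terms $g_\mu$ and $m^2N^{1/4}b^2$ are
absorbed by the first bracket there, and
$\overline g\ge c\delta^2N^{-3/4}I$. Inside $\cal B$ we use Eq.~(\ref{HB}).
Outside $\cal B$ we have $I=1$, and $\overline H/2N=\tilde O(1/N)$ is negligible
compared with $\overline g$. We arrive at
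\begin{equation}
\E_*\nabla(f+\Gamma-\Gamma^*)\le-c\frac{F_\mu^2}N-c\delta^2N^{-3/4}I
-\frac{G\,1_{\cal B}}{8N}+\frac{C\delta^3}N .
\end{equation}
Take expectations and sum over $T\ge N^5$ steps. By Eq.~(\ref{range}), and since
$|\Gamma|+|\Gamma^*|\le N$, the left side averages to at least
$-C/(\delta N^2)\ge-\delta^3/N$. The time averages of $F_\mu^2$ and
$G\,1_{\cal B}$ are thus at most $C\delta^3$, and that of $I$ is at most
$C\delta$. Equation (\ref{SB}) gives $\sigma_T^2\le C\delta N$, which proves (B).

For $\alpha<(\ln N)^{-2}$ we have $(\alpha\ln N)^{1/3}\le\alpha^{1/6}$. Hence
Eqs.~(\ref{resA}) and (\ref{resB}) together show that $\sigma^2/N\to0$ along
every sequence of games with $m\to\infty$ and $2^m/N\to0$. Equation (\ref{resB})
also applies in the usual thermodynamic limit at small fixed $\alpha$. The
strongest bound arises when $2^m$ is of order $N^{1/4}(\ln N)^{1/2}$, where
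Eq.~(\ref{resA}) becomes
\begin{equation}
\sigma_T=O\big(N^{3/8}(\ln N)^{1/4}\big).
\end{equation}
The improvement over coin tossing is then a power of $N$ rather than a constant.
By (C), at least for random histories, such a gain requires the agents to prefer
their worse strategy at some gaps.

These results have several limitations. They are upper bounds, and we do not
claim that the exponents are optimal. The constants are large, so the bounds say
nothing about small games such as $N=101$. At fixed large $m$, the bound
(\ref{resA}) is $O(m2^{-m}N)$ and remains proportional to $N$. We have not proved
(C) for real histories. Finally, the rule is tuned to $N$ and $m$, though not to
the allocation of strategies, and we do not claim that a selfish agent would
adopt it. Within these limits, the cancellation between crowds and anticrowds
identified in Ref.~\cite{hart} can be achieved with a vanishing amount of coin
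noise per agent.

\end{document}
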